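\documentclass[reqno,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}


\begin{document}

\title{Bond bootstrap percolation in tori and grids\\
via products of linear functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Hambardzumyan, Hatami and Qian, and of
Morrison and Noel, on the smallest percolating sets of edges in multidimensional
tori and grids. One argument, with no induction on the dimension, shows that the
lexicographic greedy set is optimal in both families. This gives an explicit
formula, from which the known recursions can be read off.
\end{abstract}

\section{Introduction}

In a bootstrap process an infection spreads through a graph according to a local
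rule, and an initially infected set is said to \emph{percolate} if the infection
reaches everything. The best-known example is the $r$-neighbour process
of~\cite{CLR}, where a vertex catches the infection once $r$ of its neighbours
have it. The least size of a percolating set for this process on a graph $G$ is
written $m(G,r)$.

This note concerns the \emph{$r$-bond process}, which goes back to~\cite{LZ}.
Here the edges carry the infection: whenever a vertex lies on at least $r$
infected edges, all of its edges become infected. The least size $m_e(G,r)$ of a
percolating set is the weak saturation number, in the sense of
Bollob\'as~\cite{Bol}, of the star with $r+1$ edges in $G$.

Morrison and Noel~\cite{MN} used linear algebra to determine $m_e(G,r)$ for
grids. Through the inequality $m(G,r)\ge m_e(G,r)/r$, this settled a conjecture
of Balogh and Bollob\'as~\cite{BB} on the hypercube. They asked about tori, and
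Hambardzumyan, Hatami and Qian~\cite{HHQ} answered the question with a
polynomial method that also simplified the proof for grids. The argument
in~\cite{HHQ} adds one factor of the product at a time. For a cycle, it lifts
bases of three spaces of polynomial vectors, adds two further families for the
vertices of small degree, and proves independence in two stages. Paths need a
variant of this construction. The same inductive scheme was later extended to
products with trees and theta graphs~\cite{MO} and to Hamming graphs~\cite{MMT}.

Our aim is to remove the induction, the treatment of small degrees, and the
distinction between paths and cycles. We prove (Theorem~\ref{thm:main}) that for
every torus or grid $G$ and every $r\ge0$,
\begin{equation}\label{eq:main}
m_e(G,r)=\sum_{v\in V(G)}\bigl(\min\{r,\deg(v)\}-b(v)\bigr)^+,
\end{equation}
where $b(v)$ counts the lexicographically smaller neighbours of $v$. The
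right-hand side is the size of the greedy percolating set. The key observation is
that \emph{each greedy edge is the first edge in an intersection of fewer than
$r$ slabs}, a slab being two consecutive layers of a torus. Each slab supports a
function of degree one, and products of these functions form a triangular system
that certifies the lower bound. The recursions of~\cite{HHQ} follow by grouping
the terms of~\eqref{eq:main} (Corollary~\ref{cor:rec}).

Several ingredients are borrowed, although we prove everything needed
for~\eqref{eq:main}. Counting roots of polynomials in the edge colours is the
idea of~\cite{HHQ}, used here in the form for functions on edges found
in~\cite{BMT,MMT}; see~\cite{BBMR,BBLN} for related algebraic arguments. The
function attached to a slab is the simplest instance of one of the vectors in the
proof of~\cite[Theorem~5]{HHQ}. Triangular systems of products are familiar from
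face rings of shellable complexes~\cite{KK} and from the equivariant cohomology
of graphs~\cite{GZ}. Our contribution is to match such products directly with the
greedy edges.

\subsection{Notation}

We write $[n]=\{1,\dots,n\}$ and $x^+=\max\{x,0\}$, and $1_{[P]}$ for the
indicator of a statement $P$. An edge colouring $e\mapsto c_e\in\mathbb{R}$ is
\emph{proper} if the edges at each vertex have distinct colours. An edge is
\emph{inside} a vertex set $S$ if both its endpoints are in $S$, and it
\emph{leaves} $S$ if exactly one is. A \emph{torus} is a Cartesian product
$C_{a_1}\square\cdots\square C_{a_d}$ of cycles ($a_i\ge3$), and a \emph{grid} is
a product $P_{a_1}\square\cdots\square P_{a_d}$ of paths ($a_i\ge2$). Both have
vertex set $[a_1]\times\cdots\times[a_d]$, which we order lexicographically.

\section{Linear Functions and Bootstrap Percolation}

We need only the following notion.

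\begin{definition}
Let $G=(V,E)$ have a proper edge colouring $c$. A function
$\lambda:E\to\mathbb{R}$ is \emph{locally linear} if for every vertex $v$ there
is a polynomial $p_v$ of degree at most $1$ such that $\lambda(e)=p_v(c_e)$ for
all edges $e$ at $v$.
\end{definition}

The next lemma is the root-counting argument of~\cite{HHQ} in triangular form.
An empty product is the constant function $1$.

\begin{lemma}\label{lem:tri}
Let $G=(V,E)$ have a proper edge colouring, let $E$ be linearly ordered, and let
$F\subseteq E$. Suppose that for each $e\in F$ there is a product $\varphi_e$ of
fewer than $r$ locally linear functions such that $e$ is the first edge on which
$\varphi_e$ is non-zero. Then $m_e(G,r)\ge|F|$.
\end{lemma}

\begin{proof}
The functions $\varphi_e$ are linearly independent, since their first non-zero
positions are distinct. So for any set $F'$ of fewer than $|F|$ edges, some linear
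combination $\varphi\neq0$ of them vanishes on $F'$. On the edges at any one
vertex, $\varphi$ is a polynomial of degree less than $r$ in the colour. If it
vanishes on $r$ of these edges, it therefore vanishes on all of them. Hence an
infection started at $F'$ stays within the zero set of $\varphi$, and $F'$ does
not percolate.
\end{proof}

\section{Tori and Grids}

The upper bound holds in any graph $G$ whose vertices are linearly ordered. Write
each edge as $uv$ with $u<v$, and order the edges lexicographically by the pair
$(u,v)$. Let $b(u)$ be the number of neighbours of $u$ smaller than $u$. For an
edge $e$ with smaller endpoint $u$, let $A(e)$ be the set of edges of $G$ at $u$
that precede $e$. The \emph{greedy set} is
\[
F=\{e\in E(G): |A(e)|<r\}.
\]

\begin{proposition}\label{prop:up}
The greedy set percolates, and its size is the right-hand side
of~\eqref{eq:main}.
\end{proposition}

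\begin{proof}
An edge outside $F$ has at least $r$ earlier edges at one endpoint, so the edges
can be infected in order. Among the edges at $u$, the $b(u)$ edges to smaller
neighbours come first. The edges of $F$ with smaller endpoint $u$ are thus those
in the positions $k$ with $b(u)<k\le\min\{r,\deg(u)\}$.
\end{proof}

For the lower bound, fix a torus $T=C_{n_1}\square\cdots\square C_{n_d}$. Give all
the edges of the $d$ factor cycles distinct real colours, and give each edge of
$T$ the colour of the factor edge to which it projects. This colouring is proper.
A \emph{slab} is a set
\[
S=\{v\in V(T): v_i\in\{t,t+1\}\}\qquad(i\in[d],\ t\in[n_i]),
\]
where $t+1$ is read modulo $n_i$. As $n_i\ge3$, each vertex of $S$ lies on exactly
one edge that leaves $S$. Conversely, each edge at a vertex $u$ leaves a slab
containing $u$: if the edge changes $u_i$ to $u_i\mp1$, take
$\{v:v_i\in\{u_i,u_i\pm1\}\}$.

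\begin{lemma}\label{lem:slab}
For every slab $S$ there is a locally linear function $\lambda_S$ on $E(T)$ that
is non-zero exactly on the edges inside $S$.
\end{lemma}

\begin{proof}
With $S$ as above, let $\gamma$ be the colour of the edge $\{t,t+1\}$ of the
$i$-th cycle. For $v\notin S$ put $p_v=0$. For $v\in S$, let $p_v$ be the linear
polynomial that equals $1$ at $\gamma$ and $0$ at the colour of the edge leaving
$S$ at $v$. Note that $p_v$ depends only on $v_i$.

Let $e=uv$ be an edge. If $e$ is not inside $S$, then $p_u(c_e)=p_v(c_e)=0$. If
$e$ is inside $S$, then either $u_i=v_i$ and $p_u=p_v$, or $c_e=\gamma$. In both
cases $p_u(c_e)=p_v(c_e)$, and this value is non-zero because the only root of
$p_v$ is the colour of another edge at $v$. So we may take
$\lambda_S(e)=p_v(c_e)$.
\end{proof}

A set $D\subseteq V(T)$ is a \emph{down-set} if $u\in D$ implies $w\in D$ whenever
$w_i\le u_i$ for all $i$. Every torus is a down-set in itself, and the grid
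$P_{a_1}\square\cdots\square P_{a_d}$ is induced by a down-set in the torus with
$n_i=a_i+1$. The following theorem therefore covers both.

\begin{theorem}\label{thm:main}
Let $G$ be the subgraph of a torus $T$ induced by a down-set, and let $r\ge0$ be
an integer. Then the greedy set is a smallest percolating set in $G$, and
\eqref{eq:main} holds.
\end{theorem}

\begin{proof}
Let $e\in F$ have smaller endpoint $u$. For $f\in A(e)$, let $S_f$ be the slab
that contains $u$ and that $f$ leaves. The function
\[
\varphi_e=\prod_{f\in A(e)}\lambda_{S_f},
\]
restricted to $E(G)$, is a product of fewer than $r$ locally linear functions. It
is non-zero exactly on the edges inside $B=\bigcap_{f\in A(e)}S_f$, where
$B=V(T)$ if $A(e)$ is empty. By Lemma~\ref{lem:tri} and
Proposition~\ref{prop:up}, it suffices to show that $e$ is the first edge of $G$
inside $B$.

An edge at $u$ is inside $B$ if and only if it is not in $A(e)$, so $e$ is the
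first such edge of $G$. It remains to see that $u$ is the smallest vertex of $B$.
Since $V(G)$ is a down-set, $A(e)$ contains every edge of $T$ from $u$ to a
smaller neighbour. Hence every $w\in B$ satisfies
\[
w_i\in\{u_i,u_i+1\}\ \text{ if }1<u_i<n_i,
\qquad
w_i\in\{n_i,1\}\cap\{n_i-1,n_i\}\ \text{ if }u_i=n_i.
\]
So $w_i\ge u_i$ in these cases, and the same is trivial if $u_i=1$. Thus
$w\ge u$.
\end{proof}

\subsection{Recursions for Tori and Grids}

We now recover Theorems~8 and~9 of~\cite{HHQ}. Let $G_0$ be a single vertex, and
put $m_e(G,s)=0$ for $s<0$. With these conventions \eqref{eq:main} also holds for
$G_0$ and for negative thresholds.

\begin{corollary}\label{cor:rec}
Let $d\ge1$ and $r\ge0$ be integers.
\begin{enumerate}
\item[(i)] If $G_j=C_{a_1}\square\cdots\square C_{a_j}$ with all $a_i\ge3$, then
\begin{align*}
m_e(G_d,r)={}&m_e(G_{d-1},r)+(a_d-2)\,m_e(G_{d-1},r-1)+m_e(G_{d-1},r-2)\\
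&+\begin{cases}
0 & \text{if } r<2d-1,\\
a_1\cdots a_{d-1} & \text{if } r=2d-1,\\
a_1\cdots a_d & \text{if } r\ge 2d.
\end{cases}
\end{align*}
\item[(ii)] If $G_j=P_{a_1}\square\cdots\square P_{a_j}$ with all $a_i\ge2$, then
\[
m_e(G_d,r)=m_e(G_{d-1},r)+(a_d-1)\,m_e(G_{d-1},r-1)
+N_{r-d}+(a_d-1)\sum_{k<r-d}N_k,
\]
where $N_k=\sum_{I\subseteq[d-1],\,|I|=k}2^{d-1-k}\prod_{i\in I}(a_i-2)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Put $\mu_r(\delta,b)=(\min\{r,\delta\}-b)^+$. For $0\le b\le\delta$ we have
\[
\mu_r(\delta+1,b+1)=\mu_{r-1}(\delta,b),\qquad
\mu_r(\delta+1,b)=\mu_r(\delta,b)+1_{[r>\delta]}.
\]
Fix a vertex $v$ of $G_{d-1}$ with degree $\delta$ and $b$ smaller neighbours, and
abbreviate $\mu_s=\mu_s(\delta,b)$. The degree and the number of smaller
neighbours of $(v,j)$ in $G_d$ are as follows.
\[
\begin{array}{l|ccc}
 & j=1 & 1<j<a_d & j=a_d\\ \hline
\text{torus} & (\delta+2,\,b) & (\delta+2,\,b+1) & (\delta+2,\,b+2)\\
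\text{grid} & (\delta+1,\,b) & (\delta+2,\,b+1) & (\delta+1,\,b+1)
\end{array}
\]
Together these $a_d$ vertices contribute to~\eqref{eq:main}
\begin{align*}
&\mu_r+(a_d-2)\mu_{r-1}+\mu_{r-2}+1_{[r>\delta]}+(a_d-1)1_{[r>\delta+1]}
&&\text{in the torus,}\\
&\mu_r+(a_d-1)\mu_{r-1}+1_{[r>\delta]}+(a_d-2)1_{[r>\delta+1]}
&&\text{in the grid.}
\end{align*}
Now sum over $v$. In the torus, $\delta=2d-2$ for every $v$. In the grid, $N_k$
counts the vertices with exactly $k$ coordinates satisfying $1<v_i<a_i$, and these
have $\delta=d-1+k$.
\end{proof}

In the arXiv text of~\cite[Theorem~9]{HHQ}, the last coefficient in (ii) appears
as $a_d$. This is a misprint: Proposition~6 and Theorem~7 there give $a_d-1$, as
does the example $m_e(P_a,2)=a-1$.

\subsection{Hypercubes}

The hypercube $Q_d$ is the grid with all $a_i=2$. It has $\binom dk$ vertices with
$b(v)=k$, so for $1\le r\le d$, Theorem~\ref{thm:main} gives
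\[
m_e(Q_d,r)=\sum_{k=0}^{r-1}(r-k)\binom dk
=\sum_{j=1}^{r}\binom{d-j-1}{r-j}j\,2^{j-1}.
\]
The second sum, in which $\binom{-1}{0}=1$, is the form found in~\cite{MN}. The
two sums are the coefficients of $x^{r-1}$ on the two sides of
\[
\frac{(1+x)^d}{(1-x)^2}=(1+x)^{d-2}\sum_{j\ge1}j\Bigl(\frac{2x}{1+x}\Bigr)^{j-1}.
\]

\section{Concluding remarks}

A torus is the graph of a product of polygons, and the slabs are the facets of
this polytope. The proof works for the graph $G$ of any simple $n$-dimensional
polytope, using only standard facts about faces~\cite{Zie}. Order the vertices by
a generic linear functional $\xi$, and let $h_k$ be the number of vertices with
$k$ smaller neighbours, so that $(h_k)$ is the $h$-vector of the polytope. Then
\begin{equation}\label{eq:polytope}
m_e(G,r)=\sum_{k=0}^{n}h_k\,\bigl(\min\{r,n\}-k\bigr)^+.
\end{equation}

Indeed, for a second generic functional $\eta$, the colouring
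$c_{uv}=\eta(u-v)/\xi(u-v)$ is proper. Each edge at a vertex $u$ leaves exactly
one facet through $u$, and each such facet is left by exactly one edge at $u$. In
the proof of Theorem~\ref{thm:main}, with facets for slabs, $B$ is the vertex set
of a face in which $u$ has no smaller neighbour, so $u$ is its smallest vertex.

It remains to prove Lemma~\ref{lem:slab} for a facet $S$. Let $\nu\ne0$ be a
linear functional that is constant on $S$. For $v\in S$, let $z_v$ be the vector
parallel to the edge leaving $S$ at $v$ with $\nu(z_v)=1$, and put $z_v=0$ for
$v\notin S$. For every edge $uv$, the difference $z_u-z_v$ is a multiple of $u-v$.
This is clear if $uv$ is not inside $S$. Otherwise $z_u$, $z_v$ and $u-v$ are
parallel to a common $2$-face, and $\nu$ vanishes on both $z_u-z_v$ and $u-v$.
Hence the polynomials $p_v(x)=\eta(z_v)-x\,\xi(z_v)$ satisfy
$p_u(c_{uv})=p_v(c_{uv})$. For $v\in S$, the only root of $p_v$ is the colour of
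the edge leaving $S$ at $v$. This proves the lemma, and with it
\eqref{eq:polytope}.

For a product of $d$ simplices with $q$ vertices each, we have
$\sum_kh_kx^k=(1+x+\dots+x^{q-1})^d$, and \eqref{eq:polytope} recovers the formula
of Miralaei, Mohammadian and Tayfeh-Rezaie~\cite{MMT} for Hamming graphs.

\end{document}
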